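\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
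\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}

\begin{document}

\title{Beurling's theorem and the complexity of cyclicity over commutative and non-commutative unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded analytic function on the disk generates a weak-* dense ideal exactly when it is outer. We ask on which unit balls a criterion of this kind can exist. For the non-commutative (NC) row ball, the NC polydisk, and a generic NC operator ball in $d\ge2$ variables, we prove that the left cyclic functions form a complete coanalytic set. The same is true in the classical algebra $H^\infty$ of the unit ball of any norm on $\bC^d$, $d\ge 2$. Thus no Borel condition characterizes cyclicity in these algebras, and no countable ordinal bounds the number of weak-* sequential closures needed to reach the constant $1$. This answers a question of Datta and Richter.

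In the opposite direction, we extend Beurling's criterion to all bounded matrix-valued NC functions on a dense family of NC operator balls, which includes the ball of Pisier's operator Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a bounded analytic function on the unit disk $\bD$. By Beurling's theorem \cite{Beurling}, the ideal $fH^\infty(\bD)$ is weak-* dense if and only if
\begin{equation}\label{eq:outer}
|f(0)|=\exp\int_{\bT}\log|f|\,dm>0 .
\end{equation}
The definition of weak-* density quantifies over all functionals in the predual, and \eqref{eq:outer} replaces that quantifier by the computation of one number. In particular, it is a Borel condition on the Taylor coefficients of $f$. In this article we show that no such replacement is possible on the standard balls in several variables, commuting or not. We also find many NC balls on which \eqref{eq:outer} does have an exact counterpart.

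\subsection{Commutative cyclic functions}

Call $f\in H^\infty(\Omega)$ \emph{cyclic} if it generates a weak-* dense ideal. Rubel and Shields studied these functions, under the name \emph{exterior}, on plane regions \cite{RS66} and then on the ball and the polydisk \cite{RS72}. In several variables the integral condition \eqref{eq:outer} is no longer sufficient \cite{RudinPoly}. There are criteria for special classes of functions in various spaces; see, for example, \cite{Hedenmalm} for the bidisk algebra and \cite{Sampat} for polynomials in Dirichlet-type spaces.

Even the way in which $1$ is approximated has been unclear. Datta and Richter \cite[Section 3]{DR} ask whether each element of the weak-* closed ideal generated by a multiplier $f$ is the limit of a \emph{sequence} of multiples of $f$. They observe that this holds for complete Pick spaces, and they single out $H^\infty$ of the Euclidean ball as an open case. A failure of sequential density in the Bloch space was found in \cite{LN}.

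\subsection{Free analysis}

\subsubsection*{\textbf{NC notation}}
Let $Q_1,\dots,Q_d$ be linearly independent operators on a Hilbert space $\cH$. For a $d$-tuple $X$ of square matrices put $Q(X)=\sum_jQ_j\otimes X_j$. The \emph{NC operator ball} $\bD_Q$ consists of the tuples of all sizes with $\|Q(X)\|<1$, and $\overline{\bD_Q}$ of those with $\|Q(X)\|\le1$. The $n\times n$ tuples form the level $\bD_Q(n)$. The basic examples are the row ball, the column ball and the NC polydisk:
\[
\fB_d=\Big\{\Big\|\sum X_jX_j^*\Big\|<1\Big\},\qquad
\fC_d=\Big\{\Big\|\sum X_j^*X_j\Big\|<1\Big\},\qquad
\fD_d=\Big\{\max\|X_j\|<1\Big\}.
\]
The distance between two operator balls in $d$ variables is the infimum of $\log c$ over all $c$ with $c^{-1}\bD_Q\subset\bD_{Q'}\subset c\bD_Q$. This metric is complete, because Ruan's axioms pass to limits. The words \emph{dense} and \emph{generic} (true on a dense $G_\delta$) refer to it.

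\subsubsection*{\textbf{NC function algebras}}
An NC function is a matrix-valued function that preserves sizes and respects direct sums and similarities \cite{KVV}. The bounded ones on $\bD_Q$ form an operator algebra $H^\infty(\bD_Q)$ under the supremum norm $\|\cdot\|_Q$. Each $M_k(H^\infty(\bD_Q))$ has a separable predual spanned by the entries of point evaluations. Multiplication is separately weak-* continuous, and on bounded sets weak-* convergence is pointwise convergence; see \cite{SS} and \cite[Section 4.1]{ST}. A function $F$ is \emph{left} (\emph{right}) \emph{cyclic} if the left (right) ideal it generates is weak-* dense.

Sampat and Tornes \cite{ST} proved that a matrix polynomial, or a rational function regular on a larger ball, is cyclic if and only if it is \emph{stable}, that is, invertible at each point of $\bD_Q$. Criteria for arbitrary bounded functions are available on one side of two balls: for right cyclicity on $\fB_d$ and, by transposition, for left cyclicity on $\fC_d$. They come from inner--outer factorization in the free Hardy space $\bH^2_d$ of power series with square-summable coefficients \cite{AP,DP98,DP99}; see also \cite{JMS,KS}. Left ideals over $\fB_d$ are known to be less well behaved \cite{DP98,Kribs}.

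\subsection{Main results}

We give each function algebra the Borel structure of its weak-* topology. A set is \emph{analytic} if it is the projection of a Borel set, and \emph{coanalytic} if its complement is analytic. A \emph{complete} coanalytic set is one to which every coanalytic subset of $\bN^\bN$ reduces continuously. Such a set is not analytic, and hence not Borel.

\subsubsection*{\textbf{Section \ref{sec:wild}}}
We say that \emph{a row ball touches} $\bD_Q$ if one of the following holds.
\begin{enumerate}
\item[(T1)] There are linear forms $a$ and $b\ne0$ with $\|a\|_Q=\big\|\bmat{a&b}\big\|_Q=1$.
\item[(T2)] There are $\zeta\in\bC^d$ and $0\ne\eta\in\bC^d$ with $\|Q(\zeta)\|=\big\|\smat{Q(\zeta)\\Q(\eta)}\big\|=1$.
\end{enumerate}
Thus a linear map of rank two sends $\bD_Q$ into $\fB_2$, or $\fB_2$ into $\bD_Q$, with contact at a scalar boundary point.

\begin{mainthm}\label{thm:A}
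If a row ball touches $\bD_Q$, then for every $k$ the left cyclic elements of $M_k(H^\infty(\bD_Q))$ form a complete coanalytic set. The same conclusion holds for a generic operator ball in $d\ge2$ variables.
\end{mainthm}

For $d\ge2$ the hypothesis covers $\fB_d$, $\fD_d$, every product of two or more operator balls, and the minimal and maximal operator balls over any norm (Example \ref{ex:touch}).

\subsubsection*{\textbf{Section \ref{sec:comm}}}
A different construction gives the classical counterpart.

\begin{mainthm}\label{thm:B}
Let $\Omega$ be the open unit ball of a norm on $\bC^d$, $d\ge2$. Then the cyclic elements of $H^\infty(\Omega)$ form a complete coanalytic set.
\end{mainthm}

Let $J_0(F)$ be the left ideal generated by $F$. Let $J_{\alpha+1}(F)$ be the set of weak-* limits of sequences from $J_\alpha(F)$, and take unions at limit ordinals. Then $F$ is left cyclic exactly when $I\in J_\alpha(F)$ for some countable $\alpha$. Theorems \ref{thm:A} and \ref{thm:B}, with Lemma \ref{lem:dst} below, give the following.

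\begin{corollary}\label{cor:order}
In each algebra of Theorems \ref{thm:A} and \ref{thm:B}, left cyclicity is not equivalent to any Borel condition, nor to any analytic one. For every countable ordinal $\alpha$ there is a left cyclic $F$ with $I\notin J_\alpha(F)$.
\end{corollary}

The case $\alpha=1$ on the Euclidean ball answers the question of Datta and Richter in the negative. The corollary rules out any criterion built from countably many limits, integrals and norm estimates. It also rules out any criterion asserting that an auxiliary function or sequence with such properties exists. Our model for this kind of conclusion is the theorem of Kaufman and Solovay on closed sets of uniqueness; see \cite{KL}. Transfinite sequential closures go back to Mazurkiewicz and Banach, and Sarason \cite{Sarason} found high orders for subalgebras of $H^\infty(\bD)$.

\subsubsection*{\textbf{Section \ref{sec:tame}}}
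For $F\in M_k(H^\infty(\bD_Q))$, define the Szeg\H{o} infimum
\[
\Delta(F)=\inf\big\{\|GF\|_Q^{\,k}\ :\ G\in M_k(H^\infty(\bD_Q)),\ \det G(0)=1\big\}.
\]
It depends only on the modulus $FF^*$, and it is at least $|\det F(0)|$. For a scalar function on the disk it equals $\exp\int\log|F|\,dm$.

Let $\bD_0=\fC_d$, and let $\bD_1$ be any operator ball in $d$ variables. For $0<\theta<1$, let $\bD_\theta$ be the operator ball obtained by complex interpolation of the two norms at each level \cite[Section 2.7]{Pisier}.

\begin{mainthm}\label{thm:C}
Let $0\le\theta<1$. There is a separable reflexive space $\cY$ of free power series, containing $H^\infty(\bD_\theta)$, such that the following are equivalent for every $F\in M_k(H^\infty(\bD_\theta))$.
\begin{enumerate}
\item $F$ is left cyclic.
\item $|\det F(0)|=\Delta(F)>0$.
\item There are $G_n\in M_k(H^\infty(\bD_\theta))$ with $\|G_nF\|\le1$ and $G_nF\to I$ pointwise.
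\item The products $PF$, with $P$ a matrix free polynomial, are dense in $M_k(\cY)$.
\end{enumerate}
In particular, left cyclicity over $\bD_\theta$ is a Borel property.
\end{mainthm}

The case $\theta=0$, where $\cY=\bH^2_d$, belongs to the known theory mentioned above. Taking $\bD_1=\fB_d$ and $\theta=1/2$ gives the ball $\{\|\sum X_j\otimes\overline{X_j}\|<1\}$ of the operator Hilbert space \cite[Chapter 7]{Pisier}. Since $\bD_\theta\to\bD_1$ as $\theta\to1$, Beurling's criterion holds on a dense set of operator balls, although the generic ball admits no Borel criterion. Among products of rectangular matrix balls, Theorems \ref{thm:A} and \ref{thm:C} show that left cyclicity is Borel exactly for the column balls.

\section{Preliminaries}

\subsection{Representations and regular points}\label{sub:rep}

Write $\cA=H^\infty(\bD_Q)$. A \emph{contraction} is an element of norm at most one, and inequalities such as $\sum p_np_n^*\le I$ are meant at every point of $\bD_Q$. We use the following standard facts.

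\begin{itemize}
\item The Fej\'er means $\sigma_NF$ of the homogeneous expansion of $F$ are polynomials of norm at most $\|F\|_Q$, and they converge weak-* to $F$.
\item A linear form $a$ attains its norm at a scalar point of $\overline{\bD_Q}$. If $\|a\|_Q\le1$ and $\phi$ is a matrix over the disk algebra, then $\|\phi(a)\|_Q\le\|\phi\|_\infty$, by von Neumann's inequality.
\item If an operator tuple $T$ is the image of the coordinates $Z$ under a map that is completely contractive on linear forms, then $\|Q(T)\|\le1$. This follows by compressing the $Q_j$ to finite-dimensional subspaces. Compressing the $T_j$ in turn, $\|Q(T)\|\le1$ implies $\|p(T)\|\le\|p\|_Q$ for polynomials $p$.
\item The transposes of the points of $\bD_Q$ form an operator ball, and $F\mapsto F(X^t)^t$ is an isometric, weak-* continuous anti-isomorphism between the two algebras.
\end{itemize}

A \emph{representation} of $\cA$ will always be unital, completely contractive and weak-* continuous. The next criterion is a standard duality argument. It says that cyclicity is stability at the infinite level, a viewpoint used for $\fB_d$ in \cite{JMS}.

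\begin{proposition}\label{prop:rep}
A function $F\in M_k(\cA)$ is left cyclic if and only if $\pi(F)$ is injective for every representation $\pi$. It is right cyclic if and only if every $\pi(F)$ has dense range.
\end{proposition}

\begin{proof}
The sets $\{G:\pi(G)x=0\}$ and $\{G:\pi(G)^*x=0\}$ are weak-* closed left and right ideals, and they are proper when $x\neq0$. This proves necessity.

The functionals $G\mapsto\langle G(X)x,y\rangle$ with $\|x\|,\|y\|\le1$ norm $M_k(\cA)$, so their convex hull is dense in the ball of the predual. By successive approximation, every weak-* continuous functional has the form $\varphi(G)=\langle\sigma(G)x,y\rangle$, where $\sigma$ is a countable direct sum of point evaluations.

Suppose $\varphi\ne0$ annihilates $M_k(\cA)F$. Let $\cM$ be the closed invariant subspace generated by the $k$ coordinates of $\sigma(F)x$. Then $y\perp\cM^k$, and therefore $x\notin\cM^k$. The compression $\pi$ of $\sigma$ to $\cM^\perp$ is a representation, and $\pi(F)$ kills the nonzero projection of $x$.

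If instead $\varphi\ne0$ annihilates $FM_k(\cA)$, let $\cM$ be generated by the coordinates of $x$. Then $y$ is orthogonal to $\sigma(F)\cM^k$ but not to $\cM^k$, so we take $\pi=\sigma|_{\cM}$.
\end{proof}

Call $X\in\overline{\bD_Q}$ \emph{regular} if it is jointly similar to a point of $\bD_Q$. In that case $F\mapsto F(X):=\lim_{r\to1}F(rX)$ is a representation. It respects similarities and block triangular decompositions, since polynomials do. A block triangular point of $\overline{\bD_Q}$ is regular if and only if its diagonal blocks are. Indeed, $\bD_Q$ is closed under compressions, and a similarity can make the off-diagonal blocks arbitrarily small.

A unit vector $x$ is a \emph{source} of $X$ if $X_j^*x=0$ for all $j$. A unit vector $w$ is a \emph{sink} if $X_jw=0$ for all $j$.

\subsection{Trees and coanalytic sets}

Let $\bN^{<\bN}$ be the set of finite sequences of positive integers. We write $|s|$ for the length of $s$, $sn$ for its \emph{children} $(n\in\bN)$, $t^-$ for the parent of $t\ne\emptyset$, and $t\succ s$ if $t$ properly extends $s$. A \emph{tree} is a nonempty set $\cT\subset\bN^{<\bN}$ closed under initial segments. A \emph{branch} of $\cT$ is a sequence $\omega\in\bN^\bN$ whose initial segments $\omega|j$ all lie in $\cT$. A tree is \emph{well-founded} if it has no branch.

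The trees form a compact metrizable space in the product topology, and the well-founded ones form a complete coanalytic subset \cite[27.1 and 32.B]{Kechris}. By the next lemma, it is enough to construct bounded, pointwise continuous maps $\cT\mapsto F_\cT$ such that $F_\cT$ is left cyclic exactly when $\cT$ is well-founded.

\begin{lemma}\label{lem:dst}
Let $\cB$ be $M_k(\cA)$, or $H^\infty(\Omega)$ for a bounded domain $\Omega\subset\bC^d$.
\begin{enumerate}
\item The left cyclic elements of $\cB$ form a coanalytic set.
\item $F$ is left cyclic if and only if $I\in J_\alpha(F)$ for some countable $\alpha$.
\item For each countable $\alpha$, the set $\{F:I\in J_\alpha(F)\}$ is analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
The predual $\cB_*$ is separable, so the closed balls of $\cB$ are compact and metrizable. Multiplication is jointly continuous on them, since their topology is that of pointwise convergence.

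(1) Let $\{G_i\}$ be a countable weak-* dense set. The elements that are not left cyclic form the projection of the Borel set $\{(F,\varphi)\in\cB\times\cB_*:\varphi\neq0,\ \varphi(G_iF)=0\text{ for all }i\}$.

(2) The union of the $J_\alpha(F)$ over all countable $\alpha$ is a sequentially closed subspace. It is weak-* closed by the Krein--\v{S}mulian theorem.

(3) We show by induction that $R_\alpha=\{(F,G):G\in J_\alpha(F)\}$ is analytic. The set $R_0$ is the range of the Borel map $(F,G)\mapsto(F,GF)$. A pair $(F,G)$ lies in $R_{\alpha+1}$ when there is a bounded sequence $G_n\to G$ with $(F,G_n)\in R_\alpha$ for all $n$. Analytic sets are preserved by projections and by countable intersections and unions, which handles both successor and limit steps.
\end{proof}

\section{The complexity of left cyclicity}\label{sec:wild}

Throughout this section $d\ge2$. We will take $F_\cT=1-\lambda\sum u_tv_t$, summed over the nodes $t\neq\emptyset$ of $\cT$. Injectivity of $\pi(F_\cT)$ is then governed by the matrix $(v_su_t)$. We make $v_su_t$ negligible unless $t$ is a child of $s$. We also build, along each branch, a representation in which the remaining entries act with uniform strength.

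\subsection{Branching balls}

\begin{definition}
A \emph{passage} is a triple $(X,x,w)$, where $X$ is a regular point, $x$ is a source, $w$ is a sink, and $x\perp w$. A function $p\in\cA$ \emph{transmits} $c\in\bC$ if $p(X)x=cw$ for some passage.

The ball $\bD_Q$ is \emph{branching} if there are $p_1,p_2,\ldots\in\cA$ with $\sum_np_np_n^*\le I$, such that $p_n$ transmits $c_n$ and $\inf_n|c_n|>0$.
\end{definition}

\begin{example}\label{ex:path}
A product $\ell_1\cdots\ell_m$ of linear forms transmits $\prod_i\|\ell_i\|_Q$. To see this, choose scalar points $\zeta_i\in\overline{\bD_Q}$ with $\ell_i(\zeta_i)=\|\ell_i\|_Q$, and evaluate at the weighted shift $\sum_i\zeta_i\otimes E_{i,i+1}$ on $\bC^{m+1}$.
\end{example}

Approximate orthogonality will come from functions of one variable.

\begin{lemma}\label{lem:phi}
Given $\varepsilon_i>0$, $i\in\bN$, there are functions $\phi_i$ of norm one in the disk algebra such that
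\[
\sum_i|\phi_i|^2\le2\qquad\text{and}\qquad\sum_{j\ne i}|\phi_i\phi_j|^2\le\varepsilon_i^2\quad\text{for every }i .
\]
\end{lemma}

\begin{proof}
Put $\delta_i^2=2^{-i}\min\{1,\varepsilon_1^2,\dots,\varepsilon_i^2\}$. For $0<r<1$, the function $\frac12\big(1-(\frac{z-r}{1-rz})^2\big)$ has norm one and vanishes at $1$. As $r\to1$ it tends to zero uniformly off each neighbourhood of $1$. Choose the $\phi_i$ successively among these functions, so that $|\phi_i|\le\delta_i$ outside a neighbourhood of $1$ on which $|\phi_1|,\dots,|\phi_{i-1}|\le\delta_i$.

Then $\min\{|\phi_i|,|\phi_j|\}\le\delta_{\max\{i,j\}}$ everywhere for $i\ne j$. In particular, at each point $|\phi_i|>\delta_i$ for at most one $i$, which gives the first estimate. The second sum is at most $(i-1)\delta_i^2+\sum_{j>i}\delta_j^2\le\varepsilon_i^2$.
\end{proof}

The next two lemmas lead from a source, through an arbitrary scalar point $\xi$, to a sink. The loss does not depend on how close $\xi$ is to the boundary.

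\begin{lemma}\label{lem:gen}
Let $0\ne\xi\in\bD_Q(1)$. There are regular points
\begin{equation}\label{eq:W}
W=\bmat{\xi&y\\0&0},\qquad W'=\bmat{0&y'\\0&\xi}\qquad(y,y'\in\bC^d)
\end{equation}
and contractions $g,h\in\cA$ with $g(W)=h(W')=\frac12E_{12}$.
\end{lemma}

\begin{proof}
Fix a linear form $\ell\ne0$ with $\ell(\xi)=0$. The set
\[
C=\big\{y\in\bC^d:\big\|\bmat{Q(\xi)&Q(y)}\big\|\le1\big\}
\]
is a compact neighbourhood of $0$. Let $y$ maximize $|\ell|$ on $C$. Then $W$ is regular, $\ell(y)\ne0$, and $\ell(W)=\ell(y)E_{12}$. Choose a linear form $\ell'$ with $\ell'(\xi)=1$ and $\ell'(y)=0$, so that $\ell'(W)=E_{11}$.

Let $\mathcal I\subset\cA$ be the kernel of evaluation at $W$. A quotient of a unital operator algebra by a proper closed ideal is again a unital operator algebra \cite[Section 2.3]{BLM}. So we may regard $\cA/\mathcal I$ as acting completely isometrically on a Hilbert space. Let $T_j$ be the class of $Z_j$, and put $E=\ell(T)/\ell(y)$. The tuple $T$ satisfies every polynomial relation that $W$ does. Hence
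\[
ET_j=0,\qquad E^2=0,\qquad T_jE=\xi_jE,\qquad T_j=\xi_j\ell'(T)+y_jE .
\]
Take a unit vector $x\perp\ker E$, and put $t=\|Ex\|$ and $x'=Ex/t$. Both $x'$ and the ranges of the $T_j$ lie in $\ker E$. The compression of $T$ to the orthonormal pair $(x',x)$ is therefore
\[
\bmat{\xi&\gamma\xi+ty\\0&0},\qquad\gamma=\langle\ell'(T)x,x'\rangle .
\]
Since $\|Q(T)\|\le1$, we have $\gamma\xi+ty\in C$. The maximality of $|\ell(y)|$ now forces $t\le1$. Thus $\|E\|\le1$, and the class $E/2$ contains a contraction $g$.

To obtain $W'$ and $h$, apply this to the transposed ball, transpose back, and exchange the two basis vectors.
\end{proof}

\begin{lemma}\label{lem:res}
Let $W,W'$ be any regular points of the form \eqref{eq:W}, and let $g,h\in\cA$ satisfy $g(W)=\alpha E_{12}$ and $h(W')=\alpha'E_{12}$. Then $hfg$ transmits $\alpha\alpha'f(\xi)/4$ for every $f\in\cA$.
\end{lemma}

\begin{proof}
By convexity, the point
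\[
X=\tfrac12(W'\oplus0)+\tfrac12(0\oplus W)=\bmat{0&y'/2&0\\0&\xi&y/2\\0&0&0}
\]
lies in $\overline{\bD_Q}$. It is regular, the third basis vector is a source, and the first is a sink. The matrices $g(X)$ and $h(X)$ are strictly upper triangular. The two $2\times2$ diagonal corners of $X$ are diagonally similar to $W'$ and $W$, so $h(X)_{12}=\alpha'/2$ and $g(X)_{23}=\alpha/2$. Hence $(hfg)(X)=\frac14\alpha\alpha'f(\xi)E_{13}$.
\end{proof}

\begin{proposition}\label{prop:branch}
If a row ball touches $\bD_Q$, then $\bD_Q$ is branching. A generic operator ball in $d\ge2$ variables is also branching.
\end{proposition}

\begin{proof}
Under (T1), take $p_n=a^nb$. Since $bb^*\le I-aa^*$, a telescoping sum gives $\sum p_np_n^*\le I$. Each $p_n$ transmits $\|b\|_Q$ by Example \ref{ex:path}.

Under (T2), choose a linear form $a$ with $\|a\|_Q=a(\zeta)=1$. Applying $a$ to the column in (T2) gives $1+|a(\eta)|^2\le1$, so $\zeta$ and $\eta$ are independent. Let $b$ be a linear form of norm one with $b(\zeta)=0\ne b(\eta)$. Take $\phi_n$ from Lemma \ref{lem:phi}, and points $0\ne\mu_n\in\bD$ with $|\phi_n(\mu_n)|\ge1/2$. Let $g_n$ be given by Lemma \ref{lem:gen} for $\xi=\mu_n\zeta$. By (T2), the point $W'=\smat{0&\eta\\0&\mu_n\zeta}$ is regular, and $b(W')=b(\eta)E_{12}$. Lemma \ref{lem:res} shows that the functions $p_n=2^{-1/2}\,b\,\phi_n(a)\,g_n$ have the required properties.

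For genericity, let $\mathcal U_\varepsilon$ be the set of balls that admit linear forms $a_1,a_2$ of norm one and $N\ge1$ with $\big\|\bmat{a_1^N&a_2^N}\big\|<1+\varepsilon$. This set is open, because the norm of a homogeneous matrix polynomial depends continuously on the ball.

To see that it is dense, fix $Q$ and $c>1$. Choose $a$ and $\zeta$ with $\|a\|_Q=\|Q(\zeta)\|=a(\zeta)=1$, and then $0\neq\eta\in\ker a$ with $\|Q(\zeta/c+\eta)\|\le1$. Choose a linear form $b$ with $b(\zeta)=0\ne b(\eta)$ and $\|b\|_Q\le c-1$. Put $R=\bmat{ca&b}$ and $Q'=Q\oplus R$. The ball $\bD_{Q'}$ is within $\log(2c-1)$ of $\bD_Q$. Its closure contains
\[
\zeta_1=\zeta/c\qquad\text{and}\qquad\zeta_2=(1+|b(\eta)|^2)^{-1/2}(\zeta/c+\eta),
\]
and the columns $r_i=R(\zeta_i)^*$ are non-parallel unit vectors. Hence the forms $a_i=Rr_i$ have norm one on $\bD_{Q'}$. The row of all words of length $N$ in the entries of $R$ is contractive there, so
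\[
\big\|\bmat{a_1^N&a_2^N}\big\|_{Q'}^2\le\big\|\bmat{r_1^{\otimes N}&r_2^{\otimes N}}\big\|^2=1+|\langle r_1,r_2\rangle|^N\longrightarrow1 .
\]
Thus $\bD_{Q'}\in\mathcal U_\varepsilon$ for every $\varepsilon>0$.

Finally, let $\bD_Q\in\bigcap_m\mathcal U_{1/m}$. Choose positive powers $f_i,f_i'$ of linear forms of norm one with $\prod_i\big\|\bmat{f_i&f_i'}\big\|_Q\le2$. Then the functions $p_n=\frac12f_1\cdots f_{n-1}f_n'$ form a contractive row, and each transmits $1/2$.
\end{proof}

\begin{example}\label{ex:touch}
The ball of contractive $m\times n$ block matrices with $n\ge2$ satisfies (T1): take two entries of the same row. This includes $\fB_d$. A product of two or more operator balls satisfies (T2): take $\zeta$ and $\eta$ of norm one in different factors. This includes $\fD_d$.

If $V$ is a normed space of dimension $d\ge2$, choose an injective $u:\ell^2_2\to V$ with $\|u\|=\|ue_1\|=1$. Then $ue_1,ue_2$ verify (T2) for the minimal operator space $\min V$. Since $(\max V)^*=\min V^*$, the same choice in $V^*$ verifies (T1) for $\max V$.
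\end{example}

\subsection{Encoding trees}

Fix $\zeta,\eta\in\bC^d$ and linear forms $a,b$, all four of norm one, with
\[
a(\zeta)=1,\qquad a(\eta)=b(\zeta)=0,\qquad\beta:=b(\eta)>0 .
\]
This is possible on any operator ball with $d\geq2$. A \emph{pointed tuple} $(Y,e)$ is a regular point $Y$ with a source $e$. We say that $Y'$ \emph{extends} $Y$ if $Y$ is the restriction of $Y'$ to an invariant subspace.

\begin{lemma}\label{lem:ext}
For each pointed tuple $(Y,e)$ there is a contraction $m\in\cA$ with the following property. Whenever $p\in\cA$ transmits $c$, there is a pointed tuple $(Y',e')$ such that $Y'$ extends $Y$ and $(mp)(Y')e'=\beta c\,e$.
\end{lemma}

\begin{proof}
We first explain how to \emph{attach} a passage $(X,x,w)$ on $\cL$ to a pointed tuple $(Y,e)$ on $\cK$. Identify $w$ with $e$, and form
\[
\cK\oplus(\cL\ominus w)=(\cK\ominus e)\oplus\cL .
\]
Let $\widetilde Y$ act as $Y$ on $\cK$ and as $X$ on $\cL\ominus w$. The first part has range in $\cK\ominus e$ and the second has range in $\cL$. So the two parts have orthogonal domains and orthogonal ranges, and $\|Q(\widetilde Y)\|\le1$. The subspace $\cK\ominus e$ is invariant, and the compression of $\widetilde Y$ to $\cL$ is $X$. Hence $(\widetilde Y,x)$ is a pointed tuple, $\widetilde Y$ extends $Y$, and
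\begin{equation}\label{eq:attach}
p(X)x=cw\quad\Longrightarrow\quad p(\widetilde Y)x\in ce+(\cK\ominus e).
\end{equation}
The role of $m$ is to remove the unwanted component in \eqref{eq:attach}.

Since $Y$ is regular, the spectrum of $a(Y)$ lies in $\bD$. Choose a finite Blaschke product $B$ with $B(0)=0$ and $B(a(Y))=0$, and put $m=b\,B(a)$. Let $S$ be the compressed shift on $\cM=H^2\ominus zBH^2$. Its spectrum lies in $\bD$, the vectors $1,B\in\cM$ are orthonormal, and
\[
S^*1=0,\qquad SB=0,\qquad B(S)f=f(0)B\quad(f\in\cM).
\]
So $(\zeta\otimes S,1,B)$ is a passage.

Attach to $(Y,e)$ first the two-dimensional passage given by $\eta\otimes E_{12}$, and then $(\zeta\otimes S,1,B)$. The result is a pointed tuple $(Y_1,e_1)$ on $\cK\oplus\cM$, with $e_1=1\in\cM$. Its $j$th component sends the vector $B$ to $\eta_je$. Because $a(\eta)=0$ and $a(\zeta)=1$, we have $a(Y_1)=a(Y)\oplus S$. It follows that
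\[
m(Y_1)f=\beta\langle f,e_1\rangle e\qquad(f\in\cK\oplus\cM).
\]
Finally, attach to $(Y_1,e_1)$ a passage on which $p$ transmits $c$, and call the result $(Y',e')$. By \eqref{eq:attach}, the vector $p(Y')e'$ lies in $\cK\oplus\cM$ and has inner product $c$ with $e_1$. Thus $(mp)(Y')e'=\beta ce$.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $\bD_Q$ be branching. There is a bounded, weak-* continuous map $\cT\mapsto F_\cT$ from the space of trees to $\cA$ such that
\begin{enumerate}
\item every $F_\cT$ is right cyclic, and in particular stable;
\item $F_\cT$ is left cyclic if and only if $\cT$ is well-founded.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the building blocks.} Let $p_n$ and $c_n$ be as in the definition of branching. Put
\[
\lambda=\frac{64}{\beta^2\inf_n|c_n|}>1,
\]
and choose $\varepsilon_s>0$, $s\in\bN^{<\bN}$, with $\sum_s|s|\lambda^{|s|}\varepsilon_s\le1/2$. Take the corresponding functions $\phi_s$ from Lemma \ref{lem:phi}, and points $0\ne\mu_s\in\bD$ with $|\phi_s(\mu_s)|^2\ge1/2$. Let $g_s,h_s$ be given by Lemma \ref{lem:gen} for $\xi=\mu_s\zeta$. By Lemma \ref{lem:res}, the function $h_s\phi_s(a)^2g_s$ transmits $\kappa_s:=\phi_s(\mu_s)^2/16$.

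We define pointed tuples $(Y_s,e_s)$ by recursion on $|s|$, starting from the zero tuple on $\bC$. Given $(Y_s,e_s)$, Lemma \ref{lem:ext} provides a contraction $m_s$ and an extension $(Y_s',e_s')$ with
\[
\big(m_sh_s\phi_s(a)^2g_s\big)(Y_s')e_s'=\beta\kappa_se_s .
\]
Apply the lemma again, to $(Y_s',e_s')$. It provides a single contraction $m_s'$ and, for each $n$, an extension $(Y_{sn},e_{sn})$ with $(m_s'p_n)(Y_{sn})e_{sn}=\beta c_ne_s'$. Set
\[
v_s=m_s\,h_s\,\phi_s(a),\qquad u_{sn}=\phi_s(a)\,g_s\,m_s'\,p_n .
\]
For $t=sn$ and $\gamma_t=\beta^2\kappa_sc_n$ we obtain
\begin{equation}\label{eq:chain}
(v_su_t)(Y_t)e_t=\gamma_te_s,\qquad\lambda|\gamma_t|\ge2 .
\end{equation}
Since $\sum_nu_{sn}u_{sn}^*\le\phi_s(a)\phi_s(a)^*$, Lemma \ref{lem:phi} and von Neumann's inequality give
\begin{gather}
\sum_tu_tu_t^*\le2I,\qquad\sum_sv_s^*v_s\le2I,\label{eq:rowcol}\\
\sum_{t:\,t^-=s}(v_su_t)(v_su_t)^*\le I,\qquad
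\sum_{t:\,t^-\ne s}(v_su_t)(v_su_t)^*\le\varepsilon_s^2I .\label{eq:rows}
\end{gather}

For a tree $\cT$, let $\cT'=\cT\setminus\{\emptyset\}$ and define
\[
F_\cT=1-\lambda\sum_{t\in\cT'}u_tv_t .
\]
By \eqref{eq:rowcol}, every finite sum of distinct terms $u_tv_t$ has norm at most $2$. Taking traces in \eqref{eq:rowcol} also shows that $\sum_t\|u_t(X)\|\|v_t(X)\|<\infty$ at each $X\in\bD_Q$. So $F_\cT\in\cA$, $\|F_\cT\|_Q\le1+2\lambda$, and $F_\cT(X)$ depends continuously on $\cT$.

\emph{Step 2: removing the error.} Let $\pi$ be a representation on $\cK$, and put $\cL=\ell^2(\cT';\cK)$. By \eqref{eq:rowcol} and complete contractivity, the row $U=(\pi(u_t)):\cL\to\cK$ and the column $V=(\pi(v_t)):\cK\to\cL$ are bounded. Weak-* continuity gives $\pi(F_\cT)=I-\lambda UV$. Write
\[
\lambda VU=N+D,\qquad(Nx)_s=\lambda\sum_{t\in\cT',\ t^-=s}\pi(v_su_t)x_t .
\]
Let $\iota_s:\cK\to\cL$ be the inclusion of the coordinate $s$. The rows of $N$ have disjoint supports, so \eqref{eq:rows} gives $\|N\|\le\lambda$ and $\|\iota_s^*D\|\le\lambda\varepsilon_s$.

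The operator $N$ moves each coordinate to its parent, so $N^{|s|}\iota_s=0$. Hence $C_s=\sum_{j<|s|}N^j\iota_s$ satisfies
\[
(I-N)C_s=\iota_s,\qquad\|C_s\|\le|s|\lambda^{|s|-1}.
\]
In particular, $I-N$ has dense range. The operator $R=\sum_sC_s\iota_s^*D$ has norm at most $1/2$, and $(I-N)R=D$. Therefore
\[
I-\lambda VU=(I-N)(I-R),\qquad\text{with }I-R\text{ invertible.}
\]
Now $I-\lambda UV$ is injective if and only if $I-\lambda VU$ is, and the same holds for their adjoints. We conclude that $\pi(F_\cT)$ always has dense range, and that it is injective exactly when $I-N$ is. By Proposition \ref{prop:rep}, this proves (1).

\emph{Step 3: well-founded trees.} Suppose $x=Nx$ and $x\neq0$. If $x_s\ne0$, then $x_t\ne0$ for some child $t\in\cT$ of $s$. Repeating this produces a branch. So if $\cT$ is well-founded, every $\pi(F_\cT)$ is injective, and $F_\cT$ is left cyclic.

\emph{Step 4: trees with a branch.} Let $\omega$ be a branch of $\cT$. Each $Y_{\omega|j+1}$ extends $Y_{\omega|j}$. Let $\cK$ be the completion of the union of the spaces on which they act. Evaluation at these points defines a unital completely contractive homomorphism $\pi$ of $\cA$ on $\cK$. It is weak-* continuous, because the functionals $\langle\pi(\cdot)x,y\rangle$ are weak-* continuous for $x,y$ in the dense union. (Such inductive limits resemble the infinite tail representations of \cite{DP99}.) Define
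\[
x_{\omega|j}=\prod_{i=1}^j(\lambda\gamma_{\omega|i})^{-1}\,e_{\omega|j}\quad(j\ge1),\qquad x_t=0\quad\text{for all other }t .
\]
By \eqref{eq:chain}, $0<\|x_{\omega|j}\|\le2^{-j}$ and $Nx=x$. So $\pi(F_\cT)$ is not injective, and $F_\cT$ is not left cyclic.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
By Proposition \ref{prop:branch}, the balls in question are branching. By Theorem \ref{thm:tree} and Proposition \ref{prop:rep}, the function $F_\cT\oplus I_{k-1}$ is left cyclic exactly when $\cT$ is well-founded. The set of left cyclic elements is coanalytic by Lemma \ref{lem:dst}, so it is complete coanalytic. \qed

\begin{remark}
Left cyclicity thus remains non-Borel even among right cyclic functions. In particular, the two notions differ, which is the subject of a question in \cite[Section 6.2]{ST}.

Also, Proposition \ref{prop:rep} cannot be reduced to countably many separable representations. For one such $\pi$, fix a dense sequence $(x_i)$. Then $\pi(F)$ is injective if and only if for all $i,n$ there is $j$ with $\|\pi(F)^*x_j-x_i\|\le1/n$. This is a Borel condition on $F$.
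\end{remark}

\section{Cyclicity over commutative unit balls}\label{sec:comm}

Let $\Omega$ be as in Theorem \ref{thm:B}, and put $K=\overline\Omega$. We place a Riesz product on the slice associated with each branch, using polynomials concentrated near disjoint circles. The use of such polynomials is familiar from Rudin's study of Lumer's Hardy spaces \cite[Section 7.4]{RudinBall}.

A \emph{peak polynomial at} $\zeta\in K$ is a homogeneous polynomial $q$, divisible by $\langle z,\zeta\rangle$, with $q(\zeta)=1$ and $|q|<1$ on $K\setminus\bT\zeta$. We then call $\zeta$ a \emph{peak point}; it lies on $\partial\Omega$. A \emph{tube} is a relatively open subset of $K$ that is invariant under multiplication by $\bT$.

\begin{lemma}\label{lem:peak}
Peak polynomials exist. If $q$ is a peak polynomial at $\zeta$, then the following hold.
\begin{enumerate}
\item Each tube $U\ni\zeta$ contains the closures of infinitely many pairwise disjoint tubes, each of which contains a peak point.
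\item For every $\rho\in C(K)$, the distance in $C(K)$ from $q^N\rho$ to the polynomials tends to $0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\ne0$ be a homogeneous polynomial, and let $\zeta'$ maximize $|p(z)||z|$ on $K$, where $|z|$ is the Euclidean norm. By the equality case of the Cauchy--Schwarz inequality, a constant multiple of $p(z)\langle z,\zeta'\rangle$ is a peak polynomial at $\zeta'$.

(1) Take $p=q^M\ell$, where $\ell\ne0$ is a linear form vanishing at $\zeta$. There is $r<1$ with $|q|\le r$ on $K\setminus U$, and there is a point of $K$ at which $|q|>r$ and $\ell\ne0$. So for large $M$ the maximizer $\zeta'$ lies in $U\setminus\bT\zeta$. Surround $\bT\zeta'$ and $\bT\zeta$ by disjoint tubes with closures in $U$. Keep the first, and repeat the argument inside the second.

(2) Given $\varepsilon>0$, choose a Laurent polynomial $L$ with $|L(\lambda)-\rho(\lambda\zeta)|<\varepsilon$ on $\bT$. For large $M$, the function $f=q^ML(\langle z,\zeta\rangle/|\zeta|^2)$ is a polynomial. It satisfies $|f-q^M\rho|<\varepsilon$ on $\bT\zeta$, and hence near $\bT\zeta$. Therefore $\limsup_N\|q^{N-M}f-q^N\rho\|_K\le\varepsilon$.
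\end{proof}

\subsection*{Proof of Theorem \ref{thm:B}}

\emph{Step 1: the building blocks.} Fix $\varepsilon_t\in(0,1)$ with $\sum_t\varepsilon_t\le1$. For each $s\in\bN^{<\bN}$ we construct a tube $U_s$, a peak polynomial $w_s$ at a point of $U_s$, and a function $\rho_s\in C(K)$. Start with $U_\emptyset=K$, $\rho_\emptyset=1$, and any peak polynomial $w_\emptyset$.

Given the data at $s$, Lemma \ref{lem:peak}(1) provides pairwise disjoint tubes $U_t$, indexed by the children $t$ of $s$, each containing a peak point, with
\[
\overline{U_t}\subset U_s\cap\{|w_s|>1/2\}.
\]
Shrink $U_t$ so that it misses $(1-\varepsilon_t)K$. Let $w_t$ be a high power of a peak polynomial at a point of $U_t$. By Lemma \ref{lem:peak}(2), we can arrange that for some polynomial $h_t$,
\begin{equation}\label{eq:ht}
\deg w_t\ge3\deg w_s,\qquad|w_t\rho_s|\le\varepsilon_t\ \text{ on }K\setminus U_t,\qquad\|h_t-w_t\rho_s\|_K\le\varepsilon_t .
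\end{equation}
Put $\rho_t=\rho_s(1+\re w_t)$. Then $0\le\rho_t\le2^{|t|}$, and $|h_t|\le2\varepsilon_t$ off $U_t$.

For a tree $\cT$ and $s\in\cT$, define
\[
H_{\cT,s}=\sum_{t\in\cT,\ t\succ s}h_t,\qquad f_{\cT,s}=\exp(-H_{\cT,s}),\qquad f_\cT=f_{\cT,\emptyset}.
\]
A compact subset of $\Omega$ meets only finitely many $U_t$. So $\sum_t|h_t|$ converges locally uniformly on $\Omega$, and $f_\cT(z)$ depends continuously on $\cT$.

Fix $z\in\Omega$. The nodes $t\succ s$ of $\cT$ with $z\in U_t$ form a finite path starting at a child of $s$. Let $s'$ be its last node, with $s'=s$ if the path is empty. Along the path, the terms $\re(w_t\rho_{t^-})=\rho_t-\rho_{t^-}$ telescope. By \eqref{eq:ht},
\begin{equation}\label{eq:lower}
\re H_{\cT,s}(z)\ge\rho_{s'}(z)-\rho_s(z)-2\ge-2^{|s|}-2 .
\end{equation}
Thus $f_{\cT,s}\in H^\infty(\Omega)$, with a bound that does not depend on $\cT$.

\emph{Step 2: well-founded trees.} Suppose that $f_{\cT,t}$ is cyclic for every child $t\in\cT$ of $s$. Let $\cT_n$ be obtained from $\cT$ by deleting $s1,\dots,sn$ and all their extensions. Then
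\[
f_{\cT,s}=f_{\cT_n,s}\prod_{i\le n,\ si\in\cT}e^{-h_{si}}f_{\cT,si}.
\]
Each $e^{-h_{si}}$ is invertible, and a finite product of cyclic functions is cyclic. Hence $f_{\cT_n,s}$ lies in the weak-* closed ideal generated by $f_{\cT,s}$. As $n\to\infty$, the functions $f_{\cT_n,s}$ tend to $1$ pointwise, and they are uniformly bounded by \eqref{eq:lower}. So $f_{\cT,s}$ is cyclic.

Consequently, a node whose function is not cyclic has a child in $\cT$ with the same property. If $f_\cT$ is not cyclic, then $\cT$ has a branch.

\emph{Step 3: trees with a branch.} Let $\omega$ be a branch of $\cT$. By compactness there is $\zeta\in\bigcap_jU_{\omega|j}$. We have $w_{\omega|j}(\lambda\zeta)=c_j\lambda^{n_j}$, where $\frac12\le|c_j|\le1$ and $n_{j+1}\ge3n_j$. On $\bT$ put
\[
R_j(\lambda)=\rho_{\omega|j}(\lambda\zeta)=\prod_{i=1}^j\big(1+\re c_i\lambda^{n_i}\big).
\]
The measures $R_j\,dm$ converge weak-* to a Riesz product $\mu$, which is a probability measure. It is singular by Zygmund's theorem \cite[Chapter V, \S7]{Zygmund}. Indeed, the functions $\lambda^{n_j}-\bar c_j/2$ are orthogonal in $L^2(\mu)$. So the averages $\frac1J\sum_{j\le J}2\lambda^{n_j}/\bar c_j$ tend to $1$ in $L^2(\mu)$ and to $0$ in $L^2(m)$.

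Each $P_j=c_j\lambda^{n_j}R_{j-1}$ is an analytic polynomial vanishing at $0$, and $1+\sum_{i\le j}\re P_i=R_j$ on $\bT$. Therefore $1+\sum_jP_j$ is the Herglotz integral of $\mu$, and $\Theta=\exp(-1-\sum_jP_j)$ is a nonconstant singular inner function.

By \eqref{eq:ht}, $|h_{\omega|j}(\lambda\zeta)-P_j(\lambda)|\le\varepsilon_{\omega|j}$ on $\bT$. If $t$ is not on the branch, then $U_t$ misses $\bT\zeta$, so $|h_t(\lambda\zeta)|\le2\varepsilon_t$ on $\bT$. Both estimates hold on $\bD$ by the maximum principle. It follows that $f_\cT(\lambda\zeta)$ is $\Theta(\lambda)$ times an invertible element of $H^\infty(\bD)$. So $f_\cT$ belongs to the proper ideal
\[
\{f\in H^\infty(\Omega):f(\,\cdot\,\zeta)\in\Theta H^\infty(\bD)\}.
\]
This ideal is closed under bounded pointwise limits, and hence is weak-* closed by the Krein--\v{S}mulian theorem. Thus $f_\cT$ is not cyclic. Together with Lemma \ref{lem:dst}, this proves the theorem. \qed

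\section{A Beurling theorem over interpolation balls}\label{sec:tame}

Fix $\bD_1$ and $0\le\theta<1$. For $\tau\in\{0,\theta,1\}$, let $\cE_\tau$ be the operator space with ball $\bD_\tau$, and let $A_\tau$ be the closure of the free polynomials in $H^\infty(\bD_\tau)$. Function spaces are regarded as spaces of formal power series. Define
\[
\cY=(\bH^2_d,A_1)_\theta\quad(0<\theta<1),\qquad\cY=\bH^2_d\quad(\theta=0).
\]
When $\theta=0$, the interpolation steps below are simply omitted. Unmarked norms of functions are supremum norms over $\bD_\theta$.

\begin{lemma}\label{lem:Y}
The space $\cY$ is reflexive, the polynomials are dense in it, and each $\sigma_N$ is contractive on it. Moreover, $H^\infty(\bD_\theta)\subset\cY$ contractively, and bounded pointwise convergent sequences converge weakly in $\cY$.
\end{lemma}

\begin{proof}
A complex interpolation space is reflexive if one of its endpoints is \cite[12.2]{Calderon}. The Fej\'er means are contractive and converge strongly on both endpoints, whose intersection is dense in $\cY$. So the same is true on $\cY$.

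The interpolation space $(A_0,A_1)_\theta$ of two compatible unital operator algebras is a unital operator algebra \cite[Section 2.3]{BLM}. The linear forms in $A_\tau$ make up the dual operator space $\cE_\tau^*$, and $\cE_\theta^*=(\cE_0^*,\cE_1^*)_\theta$ completely isometrically \cite[Section 2.7]{Pisier}. Hence the inclusion $\cE_\theta^*\to(A_0,A_1)_\theta$ is completely contractive. By Section \ref{sub:rep}, a polynomial $p$ has norm at most $\|p\|$ in $(A_0,A_1)_\theta$. Since $A_0\subset\bH^2_d$ contractively, we get $\|p\|_\cY\le\|p\|$.

The coefficient functionals are continuous on $\cY$ and separate points. By reflexivity, its closed balls are compact for coefficientwise convergence, which therefore agrees with weak convergence on them. Applying this to $\sigma_NG$ shows that $G\in\cY$ and $\|G\|_\cY\le\|G\|$ for every $G\in H^\infty(\bD_\theta)$. The last assertion follows as well.
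\end{proof}

The main point is that the norm of $\cY$ controls a pluriharmonic majorant. This is an NC version of Lumer's Hardy norm; see \cite[Section 7.4]{RudinBall}.

\begin{lemma}\label{lem:major}
If $p$ is a free polynomial with $\|p\|_\cY<\delta$, then there is a free polynomial $H$ with $H(0)=\delta^2$ and $pp^*\le\re H$ on $\bD_\theta$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:sink}
\|p(X)^*w\|\le\|p\|_\cY\qquad\text{whenever $w$ is a sink of }X\in\overline{\bD_\theta}.
\end{equation}
If $X$ lies in the column ball and has sink $w$, then $ww^*+\sum_jX_j^*X_j\le I$. Iterating gives $\sum_\alpha(X^\alpha)^*ww^*X^\alpha\le I$, where $\alpha$ runs over all words. By the Cauchy--Schwarz inequality, $\|q(X)^*w\|\le\|q\|_{\bH^2_d}$ for every polynomial $q$.

In general we may assume $X\in\bD_\theta$, by scaling. There is a bounded continuous family $X(z)$ on the strip $0\le\re z\le1$, analytic inside, with $X(\theta)=X$, $X(it)\in\bD_0$ and $X(1+it)\in\bD_1$. Replacing $X(z)$ by $X(z)(I-ww^*)$, we may assume that $w$ is a sink of every $X(z)$. Given $c>\|p\|_\cY$, choose a similar family $f_z$ with $f_\theta=p$, $\|f_{it}\|_{\bH^2_d}\le c$ and $\|f_{1+it}\|_{A_1}\le c$. The bounded analytic function
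\[
z\mapsto w^*\,(\sigma_Nf_z)(X(z))
\]
has norm at most $c$ on both boundary lines, and hence at $\theta$. Letting $N\to\infty$ proves \eqref{eq:sink}.

Suppose now that no $H$ exists. In the C*-algebra of all bounded size-preserving functions on $\bD_\theta$, consider the real affine space
\[
\{\delta^2+\re q-pp^*\ :\ q\text{ a free polynomial},\ q(0)=0\}.
\]
It misses the open cone of positive invertible elements. The Hahn--Banach theorem gives a state $\psi$ that is nonpositive on it. Thus $\psi(q)=0$ whenever $q(0)=0$, and $\psi(pp^*)\ge\delta^2$.

Let $T$ be the image of $Z$ in the GNS representation of $\psi$, and let $w$ be the cyclic vector. Then $(T^\alpha)^*w\perp w$ for every nonempty word $\alpha$. Put
\[
\cM=\operatorname{span}\{(T^\alpha)^*w:|\alpha|\le\deg p\},\qquad X_j=P_\cM T_j(I-ww^*)|_\cM .
\]
Then $X\in\overline{\bD_\theta}$, the vector $w$ is a sink of $X$, and $(X^\alpha)^*w=(T^\alpha)^*w$ for $|\alpha|\le\deg p$. Hence $\|p(X)^*w\|^2=\psi(pp^*)\ge\delta^2$, contradicting \eqref{eq:sink}.
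\end{proof}

We now adapt the Hoffman--Wermer argument from the theory of uniform algebras (see \cite{Gamelin}), which turns approximation in a Hardy norm into bounded approximation.

\begin{lemma}\label{lem:cut}
Suppose all entries of $G\in M_k(H^\infty(\bD_\theta))$ have $\cY$-norm less than $\delta$. Then there is a contraction $\phi\in H^\infty(\bD_\theta)$ with $\phi(0)=(1+k^2\delta)^{-1}$ and $\|\phi G\|\le k\sqrt\delta$.
\end{lemma}

\begin{proof}
First let $G$ be a polynomial. Let $H$ be the sum of the $k^2$ majorants that Lemma \ref{lem:major} gives for its entries, and put $\phi=(1+H/\delta)^{-1}$. Since $\re H\ge0$, this is a contraction, and it has the stated value at $0$. For each entry $p$ of $G$,
\[
\phi pp^*\phi^*\le\delta\,\phi\,\re(1+H/\delta)\,\phi^*=\delta\re\phi\le\delta I .
\]
So $\|\phi G\|\le k\sqrt\delta$. For general $G$, apply this to each $\sigma_NG$, and take a pointwise cluster point of the resulting contractions.
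\end{proof}

We will also use the maximum principle in the following form: if $\Theta\in M_k(H^\infty(\bD_\theta))$ is a contraction and $\Theta(0)$ is unitary, then $\Theta$ is constant. This follows by restricting to the disks $z\mapsto zX$.

\begin{proposition}\label{prop:kap}
Let $J$ be a left ideal of $M_k(H^\infty(\bD_\theta))$. For $G\in M_k(H^\infty(\bD_\theta))$ the following are equivalent.
\begin{enumerate}
\item[(i)] $G$ lies in the weak-* closure of $J$.
\item[(ii)] $G$ lies in the norm closure of $J$ in $M_k(\cY)$.
\item[(iii)] $G$ is the pointwise limit of a sequence in $J$ with norms at most $\|G\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Y}, the functions satisfying (ii) form a subspace that is closed under bounded pointwise limits. It is weak-* closed by the Krein--\v{S}mulian theorem, so (i) implies (ii).

Assume (ii), with $G\neq0$, and let $G_n\in J$ converge to $G$ in $M_k(\cY)$. Lemma \ref{lem:cut} gives contractions $\phi_n$ with $\phi_n(0)\to1$ and $\|\phi_n(G_n-G)\|\to0$. By the maximum principle, $1$ is the only cluster point of $(\phi_n)$, so $\phi_n\to1$ pointwise. Hence the elements $\phi_nG_n$ of $J$ converge pointwise to $G$, and $\limsup\|\phi_nG_n\|\le\|G\|$. Multiplying by scalars that tend to $1$ gives (iii). Finally, (iii) clearly implies (i).
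\end{proof}

\subsection*{Proof of Theorem \ref{thm:C}}
Apply Proposition \ref{prop:kap} to the left ideal $J$ generated by $F$. Taking $G=I$ shows that (1) and (3) are equivalent. Since $(\sigma_NG)F\to GF$ weakly in $M_k(\cY)$ for every bounded $G$, the polynomial multiples of $F$ have the same closure there as $J$. As the polynomials are dense in $\cY$, (1) and (4) are equivalent.

Assume (3). Then $\det G_n(0)\det F(0)\to1$, so $\det F(0)\ne0$. Dividing $G_n$ by a $k$th root of $\det G_n(0)$ gives
\[
|\det F(0)|\le\Delta(F)\le|\det G_n(0)|^{-1}\longrightarrow|\det F(0)| ,
\]
which is (2).

Assume (2), and choose $G_n$ with $\det G_n(0)=1$ and $\|G_nF\|^k\to|\det F(0)|$. Let $\Theta$ be a weak-* cluster point of $G_nF/\|G_nF\|$. It is a contraction with $|\det\Theta(0)|=1$, so $\Theta(0)$ is unitary and $\Theta$ is constant. The weak-* closure of $J$ thus contains an invertible element, which gives (1).

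By (3) and Lemma \ref{lem:dst}, the set of left cyclic elements is both analytic and coanalytic. It is therefore Borel, by Suslin's theorem \cite[14.11]{Kechris}. \qed

\section{Concluding remarks}

\subsection{Scope of the negative results}
Theorems \ref{thm:A} and \ref{thm:B} concern weak-* cyclicity. They do not apply to norm cyclicity in a separable Hardy space, where the cyclic vectors form a $G_\delta$ set. They also leave room for criteria that quantify over all representations or all analytic disks. Proposition \ref{prop:rep} is one such criterion, and Theorem \ref{thm:A} shows that an uncountable universal quantifier of this sort cannot be avoided.

\subsection{Open questions}

\subsubsection*{\textbf{A dichotomy}}
Our two classes of balls are both dense, and together they contain all products of matrix balls. We have not proved that they exhaust the possible behaviours.

\begin{problem}
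If $\bD_Q$ is not branching, must every left cyclic $F$ satisfy $|\det F(0)|=\Delta(F)$?
\end{problem}

\subsubsection*{\textbf{Continuous functions}}
For polynomials, cyclicity is equivalent to stability \cite{ST}. The series defining $F_\cT$ converge only weak-* in general, which leaves an intermediate case.

\begin{problem}
Is left cyclicity in $H^\infty(\bD_Q)$ a Borel property on the norm closure of the free polynomials?
\end{problem}

\end{document}
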